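\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Clairvoyant Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A walk on $\Z^2$ is clairvoyant if it interleaves the steps of two independent
one-dimensional random walks, in an order chosen after seeing both. We show
that the largest range of such a walk at time $n$ is
$n/(\log n)^{3/4+o(1)}$, answering a question of Angel, Holmes and Ram\'\i rez.
\end{abstract}
\maketitle

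\section{Clairvoyant Random Walk}

Let $X$ and $Y$ be independent simple random walks on $\Z$. A
\textit{schedule\/} is a path $(i(t),j(t))$ from $(0,0)$ that takes unit steps
north or east. It produces the planar walk $(X_{i(t)},Y_{j(t)})$, and we write
$R_n$ for the number of sites this walk visits by time $n$. The walk is
\textit{clairvoyant\/} if the schedule may depend on all of $X$ and $Y$.

Scheduling by coin tosses gives simple random walk, for which
$R_n\sim\pi n/\log n$ \cite{DE}. Benjamini, Kozma and Schapira \cite{BKS} asked
whether a schedule that looks at the past can do much better. Angel, Holmes and
Ram\'\i rez \cite[Open Problem 4.1]{AHR} allowed it to see the future too. They
asked whether $R_n/(n/\log n)$ can then tend to infinity, and if so, how close
to $n$ the range can be. For schedules that foresee only one of the two walks
they proved $\E R_n=O(n/\sqrt{\log\log n})$. We know of no earlier upper bound
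for all schedules, and of no schedule shown to beat the order $n/\log n$. For
one self-interacting schedule, Qin \cite{Qin} recently found the asymptotics
$\pi n/\log n$ again.

We answer both questions of \cite{AHR}. Almost surely
$$\max_{\text{schedules}}R_n=\frac{n}{(\log n)^{3/4+o(1)}},$$
and one schedule achieves this for all large $n$ (Theorems~\ref{thm:upper}
and~\ref{thm:lower}).

Our argument has a parallel in the way Benjamini and Wilson \cite{BW} handled the range
of excited random walk. They drove it by a simple random walk, found features of
the latter (tan points) that constrain the range whatever the interaction does,
and counted these in horizontal bands of a well-chosen height. Our upper bound
has a similar outline, with reflectable excursions of $X$ (``flaps'') in place of tan
points. We do not use their slit-plane estimate. The lower bound turns similar
reflections to the scheduler's advantage.

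Throughout, $\eta>0$ is small and fixed, and $n$ is large. Let $K$ be the power of
$16$ in $[\log n,16\log n)$, let $\Lambda$ be the power of $5$ in
$[K^\eta,5K^\eta)$, and put
$$H=K^{1/4},\qquad \ell=\lceil\log K\rceil .$$
We write $F\lesssim G$ if $F\le\Lambda^CG$ for large $n$, where $C$ is an
absolute constant. This absorbs powers of $\ell$ and constants depending on
$\eta$. The letter $A$ denotes a large absolute constant. The exponents hidden
in $\lesssim$ do not depend on $A$; we choose $A$ after them, and then take
$\eta$ small. A quantity is \textit{tiny\/} if it is $O(K^{-m})$ for every $m$,
and \textit{negligible\/} if it is $n$ times a tiny one.

\section{Upper bound}

Cut the plane into bands of height $h=Hr$, and the bands into cells of width
$r$. The directions of the excursions of $X$ make the occupation of a visited
cell lopsided, unless the schedule prevents it. By concavity, at a typical scale
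$r$ only about $n/(Kr^2)$ cells can be lopsided. To move an excursion into another
band the schedule must shift by $h^2$, and at a typical scale it has only about
$n/(h^2\sqrt K)=n/(Kr^2)$ bits of such freedom. So about that many cells are
visited, and their area is $nK^{-3/4}$.

Let $n$ be a power of $2$. For a dyadic interval $I$ of steps, let $p(I)$ be the
fraction of them that are horizontal. The values of $p$ on the dyadic intervals
containing a uniformly random step form a martingale in $[0,1]$. If $e_L$ is its
mean square increment from length $L$ to length $L/2$, then $\sum_Le_L\le1$.

A \textit{scale\/} is a power of two $r\in[n^{1/10},n^{1/5}]$, so there are
$\Theta(K)$ scales. Put
$$h=Hr,\qquad M=n/r^2,\qquad D=K^{10}r^2,\qquad w_*=K^{-5}r^2 .$$
A schedule is \textit{calm\/} at scale $r$ if
$\sum_{K^{-10}r^2\le L\le D}e_L\le\Lambda/K$. Every schedule is calm at all but
$O(K\ell/\Lambda)=o(K)$ scales. A \textit{stretch\/} is a dyadic interval of $D$
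steps, and a \textit{pattern\/} $\pi$ is a schedule together with a set of
stretches. If the $i$th horizontal step is made in one of these stretches, we
call $i$ an index of $\pi$, and write $y_\pi(i)$ for the value of $Y$ at that
moment. Let $\mu_\pi=\sum_i\delta_{(X_i,y_\pi(i))}$.

\begin{lemma}\label{lem:net}
For $w_*\le w\le h^2$, the calm patterns can be divided into at most
$\exp(\Lambda^2h^2M/(wK))$ classes with the following property. Patterns in one
class have the same stretches, and their functions $i(\cdot)$ agree at multiples
of $D$ and differ by at most $w$ everywhere.
\end{lemma}

\begin{proof}
Record the stretches and the values of $i(\cdot)$ at multiples of $D$. There are
$\exp(O(Kn/D))$ possibilities. Put $w'=w/\ell^2$. For each dyadic $I$ with
$w'\le|I|\le D$, let $c_I$ be the deviation of $i(\cdot)$ from its chord at the
midpoint of $I$, and record the integer nearest to $c_I/w'$. The record determines
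$i(\cdot)$ to within $O(\ell w')$. Calmness gives
$\sum|c_I|\le n\sum\sqrt{e_L}\le Cn\sqrt{\ell\Lambda/K}$. So the recorded integer
vector has $\ell^1$ norm at most $m=\Lambda n/(w\sqrt K)=\Lambda h^2M/(wK)$, and
dimension at most $Km$. There are $\exp(O(\ell m))$ such vectors.
\end{proof}

We fix one \textit{representative at resolution $w$} from each class.

To measure lopsidedness, let $\phi(x)=\sum_\theta\theta\log(1+x/\theta)$, where
$\theta$ runs over the powers of $2$ in $[1/K,K^3]$. This function is concave and
$O(\ell)$-Lipschitz on $[0,\infty)$, and $\phi''\le-1/(4\theta)$ on $[0,\theta]$
for each such $\theta$. For a measure $\mu$ on $\Z^2$ put
$$f_r(x,y)=\frac{\mu([x,x+r)\times[y,y+h))}{rh},\qquad
 S_r(\mu)=\sum_{z\in\Z^2}\phi(f_r(z)).$$
Since $f_{2r}$ is an average of four translates of $f_r$, with $z'=z+(r,0)$ we have
\begin{equation}\label{eqn:gap}
S_{2r}(\mu)-S_r(\mu)\ge\sum_z\left[\phi\Big(\frac{f_r(z)+f_r(z')}2\Big)
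 -\frac{\phi(f_r(z))+\phi(f_r(z'))}2\right],
\end{equation}
and every term on the right is nonnegative.

\begin{lemma}\label{lem:either}
With probability at least $1-1/n$, the following holds for every scale $r$ and
every calm pattern $\pi$ whose stretches all have $p\ge1/3$. Either at most
$\Lambda^{3A}nK^{-3/4}$ sites are visited during these stretches, or
$S_{2r}(\mu_\pi)-S_r(\mu_\pi)\ge\Lambda n/K$.
\end{lemma}

We will use the Littlewood--Offord inequality of Erd\H os \cite{Erdos}. Suppose
that each of $\nu$ independent variables is uniform on two values at least $1/3$
apart. Then their sum lies in a given half-open interval of length $1/3$ with
probability at most $\binom{\nu}{\lfloor\nu/2\rfloor}2^{-\nu}$. Hence, for an
absolute $c_1>0$, it lies within $c_1\sqrt\nu$ of a given point with probability
at most $1/2$.

\begin{proof}[Proof of Lemma~\ref{lem:either}]
Fix $r$ and a grid $x_0+r\Z$. The events that we exclude below have probability
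$O(e^{-cK^2})$, so we may exclude them for all scales and grids at once. To begin
with, assume that $|X|,|Y|\le K\sqrt n$ up to time $n$.

\step{Flaps}
A \textit{flap\/} is an excursion of $X$ from a grid point back to the same point
that takes more than $r^2$ steps and meets no grid point in between. Given
everything else about $X$, the flaps point left or right independently, with
probability $1/2$ each.

Call an interval of at most $D$ indices \textit{irregular\/} for $X$ or $Y$ if,
between two of its indices $s,s'$, that walk moves by more than
$\ell\max(|s-s'|,w_*)^{1/2}$. For $X$, also call it irregular if it has
$\Lambda r^2$ consecutive steps containing no flap. Any $10r^2$ steps contain a
flap with probability at least $c$. So after any stopping time, the chance that the
next $K^2D$ steps contain an irregular interval is tiny. Collecting such intervals
greedily, we see that except with probability $\exp(-cn/(K^2D))$, neither walk has
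more than $3n/(K^2D)$ nonoverlapping ones. Then for every schedule, the stretches
that use an irregular interval of $X$ or $Y$ have total length at most $6n/K^2$.

\step{Cells}
A \textit{cell\/} is a point $Q=(x,y)$ of $(x_0+r\Z)\times h\Z$. We measure
distances between cells in columns and bands. Let $q=\lceil3/\eta\rceil+2$, and put
\begin{gather*}
\psi_x=\sum_{m=0}^q(-1)^m\binom qm\one_{[x+mr,\,x+(m+1)r)},\qquad
g_y(v)=\Big(1-\frac{|v-y|}h\Big)_+,\\
Z_Q(\pi)=r^{-2}\sum_i\psi_x(X_i)\,g_y(y_\pi(i)).
\end{gather*}
Thus $Z_Q$ sees only the rectangle $\bar Q=[x,x+(q+1)r)\times(y-h,y+h)$. A
\textit{family\/} is a set of $J=\lceil\Lambda^{2A}M/K\rceil$ cells in
$[-2K\sqrt n,2K\sqrt n]^2$ at mutual distances at least $\Lambda^2$. There are
$\exp(O(\ell J))$ families. Let $w_0$ be the largest power of $2$ below
$\Lambda^{-A}h^2$.

\step{Reflecting the flaps}
Condition on $Y$, and let $\pi'$ be a representative at resolution $w_0$. A flap
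is \textit{useful\/} if its indices belong to $\pi'$ and $y_{\pi'}$ varies by at
most $h/10$ along it. Assign it to the cell nearest to its starting position. Group
the cells into boxes of $\Lambda^2\times\Lambda^2$ cells, and let the
\textit{load\/} of a box be the number of flaps assigned to it. None of this depends
on the directions of the flaps.

Suppose that at least $\Lambda J$ boxes have positive load. Starting from any of
them, move to an adjacent box whose load is more than $\Lambda$ times larger, for as
long as possible. Within $2/\eta+1$ moves we either stop or reach a load above
$K^2$, and at most $M/K^2$ boxes have such a load. So there are at least
$c(\eta)\Lambda J$ stopping boxes with load at most $K^2$. Take the most loaded
cell of each. By the pigeonhole principle we can select, by a fixed rule, a family
$\mathcal Q$ and a number $\nu\in[1,K^2]$ such that
\begin{equation}\label{eqn:family}
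\text{each $Q\in\mathcal Q$ has at least $\nu$ useful flaps, and $\lesssim\nu$ are
assigned within $\Lambda^2$ of it.}
\end{equation}
Reflecting a flap assigned to $Q\in\mathcal Q$ changes $Z_Q(\pi')$ by at least
$1/3$, and does not affect the other members of $\mathcal Q$. By the
Littlewood--Offord inequality and independence,
\begin{equation}\label{eqn:lopsided}
|Z_Q(\pi')|\ge c_1\sqrt\nu\quad\text{for at least $J/4$ cells $Q\in\mathcal Q$,}
\end{equation}
except with probability $e^{-J/8}$. By Lemma~\ref{lem:net} we may assume this for
all $\pi'$ simultaneously.

\step{Refining the resolution}
We pass to finer resolutions by chaining. Still conditioning on $Y$, let
$\pi',\pi''$ be representatives with the same indices, at dyadic resolutions
$w\le w_0$ and $w/2$. Put $\delta=12\ell\sqrt w/h$. Let $\Delta_Q$ be the
contribution to $Z_Q(\pi')-Z_Q(\pi'')$ of the indices with
$|y_{\pi'}(i)-y_{\pi''}(i)|\le\delta h$. We claim that for all such pairs and all
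families $\mathcal Q$,
\begin{equation}\label{eqn:chain}
\sum_{Q\in\mathcal Q}|\Delta_Q|\lesssim\delta\sqrt{\mathcal E m}+\frac M{K^2},
\quad\text{where}\quad
\mathcal E=\Lambda^3\Big(J+\frac{h^2M}{wK}\Big),\quad
m=\sum_{Q\in\mathcal Q}\frac{(\mu_{\pi'}+\mu_{\pi''})(\bar Q)}{r^2}.
\end{equation}
Fix signs, and write $\sum\pm\Delta_Q=\sum_sV_s$, where $V_s$ comes from the $s$th
run of $\Lambda^2r^2$ consecutive steps of $X$. Then $|V_s|\le2^q\Lambda^2\delta$
and $\sum V_s^2\lesssim\delta^2m$.

Since $r$ is even, the law of a walk of at least $\lfloor\Lambda^2r^2/q\rfloor$ steps
is within $C\sqrt q/\Lambda$ in $\ell^1$ of its translate by $r$. Convolving $q$ such
differences gives
$$\sum_{x\in x_0+r\Z}\big|\E[\psi_x(X_i)\mid X_{i-t}]\big|\le(C\sqrt q/\Lambda)^q
\qquad\text{for }t\ge\Lambda^2r^2 .$$
So given the runs up to $s-2$, the mean of $V_s$ is at most $K^{-2}$. (The first run
contributes $\lesssim1$ and can be ignored.) Apply the inequality
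$e^{v-v^2}\le1+v$, valid for $|v|\le1/2$, to $v=\lambda V_s/(\Lambda^3\delta)$, with
$\lambda\le1$, separately for even and odd $s$. Except with probability
$2e^{-\mathcal E}$ we get
$$\sum_sV_s\lesssim\delta(\lambda m+\mathcal E/\lambda)+M/K^2 .$$
We can afford a union bound over pairs, families, signs and dyadic
$\lambda\in[1/n,1]$. If $m\ge\mathcal E$, take $\lambda$ near $\sqrt{\mathcal E/m}$.
Otherwise use the trivial bound $\sum|\Delta_Q|\lesssim\delta m$. This proves
\eqref{eqn:chain}.

\step{Conclusion}
The rest is deterministic. Let $\pi$ be as in the statement. Remove its irregular
stretches, and let $\pi_w$ represent the result at resolution $w$. Call a time $t$ in
a stretch of $\pi$ \textit{exceptional\/} if the stretch is irregular, or $t$ is
within $Kr^2$ of its ends, or $t$ is within $2L$ of a dyadic subinterval of the
stretch that has length $L\ge w_*$ and $p<1/4$. By calmness and Chebyshev's
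inequality there are $\lesssim n/K$ exceptional times.

Let $t$ be unexceptional, and let $w\in[w_*,w_0]$ be dyadic. The $32w$ steps before
$t$ include at least $4w$ horizontal ones, and so do the $32w$ steps after $t$. So if
$|i-i(t)|\le2w$, then $\pi_w$ makes its $i$th horizontal step within time $32w$ of $t$.
As the stretch is regular,
\begin{equation}\label{eqn:close}
|y_{\pi_w}(i)-Y_{j(t)}|\le6\ell\sqrt w .
\end{equation}
The $\Lambda r^2$ steps of $X$ after $i(t)$ contain a flap. By \eqref{eqn:close} it is
useful for $\pi_{w_0}$, and is assigned within $\Lambda$ cells of the position of the
walk at time $t$. Each flap serves in this way for $\lesssim r^2$ values of $i(t)$.

If fewer than $\Lambda J$ boxes are loaded for $\pi_{w_0}$, then at most
$9\Lambda^5Jrh$ sites are visited at unexceptional times, and the first alternative
holds.

Otherwise take $\mathcal Q$ and $\nu$ from \eqref{eqn:family}. By the preceding
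remarks, $\mu_\pi$ and all the $\mu_{\pi_w}$ give mass
$\lesssim J\nu r^2+n/K\lesssim J\nu r^2$ to the union of the rectangles $\bar Q$. Also
$\delta^2\mathcal E\lesssim\Lambda^{-A}J$ for every $w\le w_0$. We sum
\eqref{eqn:chain} over the $O(\ell)$ resolutions. By \eqref{eqn:close}, the indices
omitted from $\Delta_Q$ are exceptional, and the passage from $\pi_{w_*}$ to $\pi$
costs $\lesssim M/K$. Hence
$$\sum_{Q\in\mathcal Q}|Z_Q(\pi)-Z_Q(\pi_{w_0})|\lesssim\Lambda^{-A/2}J\sqrt\nu .$$
Together with \eqref{eqn:lopsided}, this leaves $J/8$ cells with both
$|Z_Q(\pi)|\ge c_1\sqrt\nu/2$ and $\mu_\pi(\bar Q)\lesssim\nu r^2$.

Now $Z_Q/H$ is the average, over $y'\in(y-h,y]$, of a $q$th difference of
$f_r(\cdot,y')$ with step $r$. For each of our cells the values of $f_r$ involved are
$\lesssim\nu/H$, and some first difference has average size $\gtrsim\sqrt\nu/H$. The
cell therefore contributes $\gtrsim h\cdot(\nu/H^2)\cdot(H/\nu)=r$ to
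\eqref{eqn:gap}. If the first alternative fails, this applies to each of the $r$ grids,
and the total is $\gtrsim Jr^2\ge\Lambda^{2A}n/K$.
\end{proof}

\begin{theorem}\label{thm:upper}
Almost surely, for every $\eps>0$ and all large $n$, every schedule has
$R_n\le n/(\log n)^{3/4-\eps}$.
\end{theorem}

\begin{proof}
By monotonicity and Borel--Cantelli we may assume that $n$ is a power of $2$, and that
Lemma~\ref{lem:either} holds both as stated and with the coordinates exchanged. Given
a schedule, we label its stretches, going from large scales to small. At the largest
scale, a stretch is horizontal if $p\ge1/2$ and vertical otherwise. After that a
stretch inherits the label of its parent, except that it becomes vertical if $p<1/3$
and horizontal if $p>2/3$. The martingale $p$ must move by $1/6$ to make each change of
label, so a random time sees $O(1)$ changes on average.

Let $\mu^r$ be the measure of the pattern formed by the horizontal stretches at scale
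$r$. Then $\sum_r\|\mu^{2r}-\mu^r\|_1=O(n)$. Since $\phi$ is $O(\ell)$-Lipschitz,
telescoping gives
$$\sum_r\big(S_{2r}(\mu^r)-S_r(\mu^r)\big)=O(n\ell).$$
So the second alternative of Lemma~\ref{lem:either} holds at only $o(K)$ scales. The
same is true for the vertical stretches. At some calm scale the first alternative holds
for both, and $R_n\le2\Lambda^{3A}nK^{-3/4}+1$. Finally let $\eta\to0$.
\end{proof}

\section{Scheduling Brownian motion}

For the lower bound we spread the occupation measure thinly. It is easier to do this
for Brownian motion first. Put
$$N=\Lambda^AK^{3/4},\qquad a=K^{-1/2}/\Lambda .$$

\begin{proposition}\label{prp:flat}
Let $\beta^1,\beta^2$ be independent two-sided Brownian motions. There are a
deterministic integer $T\in[K^{19},K^{20}]$ and, on an extended probability space, a
function $\gamma$ with slopes in $[\frac12,\frac32]$ and $|\gamma(t)-t|\le n$, weights
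$0\le w(t)\le e^{-|t|/n}$, and points $z(t)\in\R^2$, such that
\begin{enumerate}
\item[(i)] $\sum_{t\in\Z}w(t)\ge n$ with probability $1-o(1)$;
\item[(ii)] the integers $t$ with $z(t)$ in any one square of side $\sqrt T$ have total
weight $\lesssim NT$;
\item[(iii)] the expected number of integers $|t|\le4n$ with
$|z(t)-(\beta^1_t,\beta^2_{\lfloor\gamma(t)\rfloor})|>\Lambda\sqrt T$ is $o(n)$.
\end{enumerate}
\end{proposition}

We reveal the two motions one scale at a time, as in L\'evy's construction. Each scale
adds noise to the expected occupation density, and we cancel most of the noise by
changing the slope of $\gamma$ by $\pm a$. The exception is noise at frequencies within
angle $1/H$ of an axis. At density $N$ this has variance $N/H$ per scale, which stays
below $N^2$ after $K$ scales.

\step{Layers}
Let $T_k=an\Lambda^{-2k}$, $\tau_k=T_{k+2}$ and $B_k=50\tau_k/a$. Let $k_*\le K$ be the
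last $k$ with $T_k\ge K^{20}$. Put $\chi(t)=\cos(\pi t/2)\one_{|t|\le1}$, so that
$\sum_{m\in\Z}\chi(t-m)^2=1$. For $k>-\ell$, \textit{layer\/} $k$ is
$$G_k(t)=c_0\sum_mg_{k,m}\sqrt{T_k}\,\chi(t/T_k-m)
       +c_0\sum_mg'_{k,m}\sqrt{\tau_k}\,\chi(t/\tau_k-m),$$
with independent standard Gaussian coefficients. We call the terms of the second sum
\textit{bumps}.

The function $\chi'$ has mean zero and bounded variation. So between lengths $T>T'$, the
$L^2$ Gram matrix of the derivatives of the functions $\sqrt T\chi(\cdot/T-m)$ has
absolute row and column sums $O(\sqrt{T'/T})$. By Schur's test the whole Gram matrix has
bounded norm. Hence, for a small absolute $c_0$, the covariance of the increments of
$\sum G_k$ is dominated by that of Brownian motion. We can therefore write
$$\beta^1=G^0+\sum_kG_k$$
up to a random additive constant, where $G^0$ is an independent centered Gaussian process
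with $\E(G^0_t-G^0_s)^2\le|t-s|$.

Replace by $0$ every coefficient larger than $\ell$ in absolute value. For an integer
$|t|\le10n$, the Gaussian maximal inequality shows that, except with tiny probability,
$|G^0_t-G^0_s|\le\ell|t-s|^{1/2}$ for all integers $|s|\le10n$. Replace $G^0$ by a
function on $\R$ that agrees with it at all such $t$ and obeys this H\"older bound
everywhere (McShane's extension). Let $x_k$ be the sum of the modified $G^0$ and the
modified layers up to $k$. Define $y_k$ from $\beta^2$ in the same way.

All of these functions are $\frac12$-H\"older with constant $C\ell$. The modifications
affect a negligible expected number of the integers in $[-10n,10n]$. The variance
$s_k=\sum_{l>k}\operatorname{Var}G_l(t)=\Theta(T_{k+1})$ does not depend on $t$.

\step{Curves}
For $1\le k\le k_*$, a \textit{block\/} of level $k$ is an interval
$[mB_k/2,(m+2)B_k/2]$, and its parity is that of $m$. As $\Lambda$ is a power of $5$, each
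fifth of a block is a union of blocks of the next level and the same parity. Let $h_b$
vanish off the block $b$, rise with slope $a$ on its first fifth, equal $10\tau_k$ on the
middle three fifths, and fall with slope $-a$ on the last. Start from
$\gamma_k(t)=t$ for $k\le0$, and put
$$\gamma_k=\gamma_{k-1}+\sum_{b\text{ active of level }k}\sigma_bh_b,\qquad
 \sigma_b=\pm1,\qquad\gamma=\gamma_{k_*}.$$
Here each block has a fair coin. A block is \textit{active\/} if it is not frozen, its coin
shows heads, and the coins of the two overlapping blocks of its level show tails. It is
\textit{frozen\/} if the slopes contributed on it by earlier blocks of its own parity add
up to more than $1/5$ in absolute value.

Thus all slopes of $\gamma_k$ lie in $[\frac12,\frac32]$. Whatever the coins and signs, the
slopes contributed by one parity form a martingale under Lebesgue measure, with at most $K$
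steps of size at most $a$. By Azuma's inequality, frozen blocks cover a tiny fraction of each
block of level $1$. Note also that if later coins and signs are held fixed, then changing the
sign or the activity of $b$ changes $\gamma$ only on $b$.

\step{Stages}
After stage $k$ we will know the layers and coins up to level $k$, the signs below level $k$,
a bias $\theta_b\in[-1,1]$ for each active block of level $k$, and a weight function $w_k$. We
begin with $w_0(t)=e^{-|t|/n}$. Let $\mu_k$ be the average of the measure
\begin{equation}\label{eqn:occ}
\int w_k(t)\,\delta_{(x_k(t),\,y_k(\gamma(t)))}\,dt
\end{equation}
over the unknown coins and signs. In this average they are independent, the signs of level $k$
have means $\theta_b$, and all the others are fair. Let $f_k=p_{s_k}*\mu_k$, where $p_s$ is the
planar Gaussian density with covariance $sI$. We will maintain
\begin{equation}\label{eqn:inv}
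f_k\le N\ell^2,\qquad w_k\le w_0,\qquad\log w_k\text{ is $(2/B_k)$-Lipschitz.}
\end{equation}

Let $\psi$ be the convex function with $\psi(0)=0$ and
$\psi'(x)=\min\{(e^{x/N}-e)_+,K\}$. It vanishes for $x\le N$, and satisfies
\begin{equation}\label{eqn:psi}
\psi''(x+v)\le CN^{-2}(\psi(x)+N)e^{|v|/N}.
\end{equation}
Put $\Phi(f)=\int\psi(f)$ and $V_k=\Phi(f_k)+\int(w_0-w_k)$. Since $f_0\lesssim1/a$, we have
$f_0\le N$ and $V_0=0$. Our aim is to keep $V_k$ small.

Fix $k\ge1$. Until the end of the stage we measure time in units of $T_{k+1}$ and length in units
of $\sqrt{T_{k+1}}$. Densities are unchanged, and in bounds on masses and areas $n$ is understood
in the new units. Write
$$f=f_{k-1},\quad w=w_{k-1},\quad p=p_{s_k},\quad\tau=\tau_k=\Lambda^{-2},\quad
 z(t)=\big(x_{k-1}(t),y_{k-1}(\gamma_{k-2}(t))\big).$$
Every possible value of $(x_k(t),y_k(\gamma(t)))$ is within $C\ell\Lambda$ of $z(t)$. By
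\eqref{eqn:inv}, $\mu_{k-1}$ gives mass at most $CN\ell^2\Lambda^2$ to each square of side
$\Lambda$. Therefore
\begin{equation}\label{eqn:dens}
|\nabla f|\le CN\ell^2/\Lambda,\qquad
\int w(t)\one_{z(t)\in Q}\,dt\lesssim N\quad\text{for every unit square $Q$.}
\end{equation}

The stage starts with three moves: we (1) sample the signs of level $k-1$ with their biases,
(2) toss the coins of level $k$, and (3) reveal layer $k$. If we then choose biases $\theta$ and
keep the weight $w$, the new density has the form
$$F+\sum_b\theta_bd_b .$$
Here $F$ is the density for fair signs, $d_b$ is half the difference between the densities for
$\sigma_b=1$ and $\sigma_b=-1$, and $d_b=0$ if $b$ is inactive.

We need three lemmas. The first says that a single block does not pile up. Call a block of level
$k-1$ or $k$ \textit{good\/} if $\gamma_{k-\ell}$ is affine on it, and during it $z$ spends time
at most $\Lambda^{10}$ in every unit square.

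\begin{lemma}\label{lem:good}
The expected total weight of the blocks that are not good is negligible.
\end{lemma}

\begin{proof}
The corners of $\gamma_{k-\ell}$ lie on a grid of spacing $B_{k-\ell}/10$, which meets a tiny
fraction of the blocks. For the second condition, fix $b$, and condition on the layers up to
$k-\ell$ and on the stages up to $k-\ell$. Only $C^\ell=K^{O(1)}$ possibilities remain for
$\gamma_{k-2}$ on $b$. So it is enough to get a tiny probability for each fixed curve, and for this
we may undo the truncation of the remaining coefficients.

Take $t_0<\dots<t_m$ in $b$. If $t_i-t_{i-1}\ge10T_{k-1}$, choose the layer $l$ with
$10T_l\le t_i-t_{i-1}<10\Lambda^2T_l$. In each coordinate, some coefficient of this layer enters
$z(t_i)$ with a factor at least $c\sqrt{T_l}$, and does not affect $z(t_0),\dots,z(t_{i-1})$. So
the probability that all the $z(t_i)$ are within $2$ of $z(t_0)$ is at most
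$\prod_iC\Lambda^4/(1+t_i-t_{i-1})$. The expected volume of such tuples is at most
$|b|\Lambda^{5m}$. If the second condition fails, their volume is at least
$\Lambda^{10(m+1)}/(m+1)!$. Since $|b|\le K$ and $m$ is arbitrary, Markov's inequality finishes
the proof.
\end{proof}

The second lemma shows how much the signs can achieve. Let $\mathcal U$ be the set of integrable
functions $u:\R^2\to[0,K]$. For $u\in\mathcal U$ put
$$W=W_u=\partial_1\partial_2(p*u),\qquad\Gamma(u)=\sum_b|\ip u{d_b}| ,$$
and let $\bar\Gamma(u)$ be the conditional mean of $\Gamma(u)$ after move (1). Note that
$|W|\le CK$.

\begin{lemma}\label{lem:gain}
There is a deterministic $\kappa\gtrsim N\sqrt a$ such that, up to a uniformly negligible error,
$$\bar\Gamma(u)+\frac N2\int_{f\le N/2}u\ \ge\ \kappa\|W_u\|_1\qquad\text{for all }u\in\mathcal U.$$
\end{lemma}

\begin{proof}
Let $b$ be active, and let $t$ run over the multiples of $200\tau$ in its middle half. There are at
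most $1/a$ of them. For each $t$ take two bumps of layer $k$: the bump of $x_k$ centered at $t$, and
the bump of $y_k$ whose center is nearest to $\gamma_{k-1}(t)+10\tau$. Let $\xi_t,\zeta_t$ be their
signs, and condition on everything else in the layer.

Later levels move $\gamma$ by only $o(\tau)$. So if $\sigma_b=1$, both factors $\chi$ are at least
$1/3$ at all times within $\tau/10$ of $t$. If $\sigma_b=-1$, the two bumps are never in use at the
same time. In both cases they affect only times within $50\tau$ of $t$. Hence
$\ip u{d_b}=\text{const}+\sum_tD_t(\xi_t,\zeta_t)$ is a sum of independent terms. Symmetrization,
Khintchine's inequality and Cauchy--Schwarz give
$$\E|\ip u{d_b}|\ge c\sqrt a\sum_t\big|\E[D_t\,\xi_t\zeta_t]\big| .$$

The choice $\sigma_b=-1$ contributes nothing to $\E[D_t\xi_t\zeta_t]$. The choice $\sigma_b=1$
contributes an average of mixed second differences of $p*u$, which is the integral of $W$ against a
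positive measure. This measure has mass at least $cw(t)\tau^2$ times the absolute values of the two
coefficients. It is supported within $\delta=C\ell/\Lambda$ of the point $\hat z(t)$ obtained from
$(x_k(t),y_k(\gamma_{k-1}(t)))$ by omitting all bumps of layer $k$. Let $W_-(x)$ be the minimum of
$|W|$ on the disk of radius $\delta$ about $x$. It vanishes if $W$ changes sign there.

The middle halves of the blocks tile the line, and an unfrozen block is active with probability
$1/8$. Thus
$$\bar\Gamma(u)\gtrsim\sqrt a\sum_t200\tau\,w(t)\,\E W_-(\hat z(t)),$$
where the sum is over the $t\in200\tau\Z$ whose block is not frozen. At negligible cost we include
the frozen ones too, and treat $\hat z(t)$ as Gaussian with covariance $c_0^2\Lambda^2I$. The sum
becomes $\int\hat fW_-$, where $\hat f$ is obtained from $f=p_{s_{k-1}}*\mu_{k-1}$ by moving mass a
distance $O(\ell)$, changing weights by a factor $1+O(a)$, and changing the variance by a factor
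$1+O(\Lambda^{-2})$. So $|\hat f-f|\le CN\ell^3/\Lambda=o(N)$, and up to a negligible error
\begin{equation}\label{eqn:high}
\bar\Gamma(u)\gtrsim N\sqrt a\int_{f\ge N/3}W_- .
\end{equation}

The set $\{f>N/2\}$ has area at most $4n/N$. By \eqref{eqn:dens} its distance from $\{f<N/3\}$ is at
least $c\Lambda/\ell^2$. The Gaussian decay of $p$ therefore gives, up to a negligible error,
\begin{equation}\label{eqn:low}
\int_{f<N/3}|W|\le C\int_{f\le N/2}u .
\end{equation}

Finally, take a Schwartz function whose Fourier transform is $1$ on the unit disk, and rescale it to
frequency $\ell$. Convolution with it reproduces $\partial_1\partial_2p$, up to an error that is tiny
in every Schwartz seminorm. Hence
$$\int\sup_{|x'-x|\le\delta}|\nabla W(x')|\,dx\le C\ell\|W\|_1+\text{tiny}\cdot\|u\|_1 .$$
As $\delta\ell\to0$, we get $\|W\|_1\le2\|W_-\|_1+\text{tiny}\cdot\|u\|_1$. Combine this with
\eqref{eqn:high}, \eqref{eqn:low} and $\|u\|_1\le\int_{f\le N/2}u+4Kn/N$.
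\end{proof}

The third lemma shows that this gain absorbs the noise. By a \textit{noise\/} we mean a sum
$Z=\sum_IZ_I$ of signed measures, indexed by nonoverlapping time intervals, that are independent and
centered given some history. Each $Z_I$ must be a multiple, of size $\lesssim1$, of an average of
measures
$$\int_Iw(t)\big(\delta_{v(t)}-\delta_{\tilde v(t)}\big)\,dt,$$
where $v$ and $\tilde v$ are possible values of $(x_k,y_k\circ\gamma)$. We allow two kinds. In a
\textit{short\/} noise the intervals have length $1$. In a \textit{long\/} noise they are blocks of
level $k-1$ or $k$, and $v,\tilde v$ use the same $x_k,y_k$, with curves $\gamma,\tilde\gamma$ that at
every level agree off $I$.

Let $\psi^*$ be the convex conjugate of $\psi$, so that
$\Phi(g)=\sup_{u\in\mathcal U}[\ip ug-\int\psi^*(u)]$. Put $\tilde f=f+\frac N2\one_{f\le N/2}$,
which has $\psi(\tilde f)=\psi(f)$, and
$$P(u)=\ip u{\tilde f}-\int\psi^*(u)-\kappa\|W_u\|_1 .$$

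\begin{lemma}\label{lem:noise}
For every noise $Z$,
$$\E\sup_{u\in\mathcal U}\big[P(u)+\ip u{p*Z}\big]\le\E\Phi(f)+\frac{\E\Phi(f)+n}{2\Lambda K}.$$
\end{lemma}

\begin{proof}
The supremum is $K$-Lipschitz in $Z$ for the total variation norm. By Lemma~\ref{lem:good} we may
therefore drop the blocks that are not good.

For a function $g$ on $\R^2$, let $g^\sharp(x)$ be the supremum of $|g|$ within distance $\Lambda^2$
of $x$. Let $\omega_1g(x)$ and $\omega_2g(x)$ be the largest change of $g$ along a horizontal,
respectively vertical, segment in that disk. We claim that
\begin{equation}\label{eqn:env}
\Big|\int g\,dZ_I\Big|\lesssim\int_Iw(t)\,\Omega(z(t))\,dt,
\end{equation}
where $\Omega=\omega_1g+\omega_2g$ for a short noise, while for a long noise we may take either
$$\Omega=\omega_2g\qquad\text{or, for smooth $g$,}\qquad
 \Omega=\omega_1g+a\,g^\sharp+a\,(\nabla g)^\sharp .$$
Only the last choice needs proof. Cut $\gamma$ and $\tilde\gamma$ off at level $k+\ell$, which moves
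positions by a tiny amount. Then substitute $t'=\tilde\gamma^{-1}(\gamma(t))$ in the integral along
$\tilde v$. This maps $I$ onto $I$ and makes the vertical coordinates agree. We have $|t'-t|\le C$, so
$w(t')/w(t)=1+O(a)$. Since $\gamma_{k-\ell}$ is affine on $I$, also $dt'/dt=1+O(\ell a)$. This proves
\eqref{eqn:env}.

Write $\|\Omega\|_1$ and $\|\Omega\|_2$ for the $\ell^1$ and $\ell^2$ norms of the suprema of $\Omega$
over the unit squares. By Hoeffding's lemma, $(g*Z)(x)$ is sub-Gaussian with some variance parameter
$\upsilon(x)$. By \eqref{eqn:env} and \eqref{eqn:dens},
\begin{equation}\label{eqn:var}
\sup\upsilon\lesssim NS,\qquad\int\upsilon\lesssim nS,
\end{equation}
where $S=\|\Omega\|_2^2$ for a short noise and $S=\|\Omega\|_1^2$ for a long one. In the latter case
we used that the right side of \eqref{eqn:env} is $\lesssim\|\Omega\|_1$ on a good block.

Take $R=H$ for a short noise and $R=\sqrt H$ for a long one. Let $\alpha$ be the uniform law on
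$[0,R]$, and let $\rho(x)=(1-x/R)\one_{[0,R]}(x)$, so that $\rho'=\delta_0-\alpha$. Then
$$p*Z=p*\partial_1\partial_2J+e,$$
where $J=(\rho\otimes\rho)*Z$ and $e=(g_1+g_2)*Z$, with
$$g_1=p*(\delta_0\otimes\alpha),\qquad g_2=p*(\alpha\otimes(\delta_0-\alpha)).$$

The function $\rho\otimes\rho$ jumps along two segments of length $R$, and elsewhere on its support
has gradient $O(1/R)$. For it, $\|\omega_i\|_2^2\lesssim R$ and $\|\omega_i\|_1\lesssim R$. So for both
kinds of noise, \eqref{eqn:var} holds for $J$ with $S=H$. Next,
$$\|g_i^\sharp\|_2^2\lesssim\frac1R,\qquad
\|\omega_2g_1\|_1+\|\omega_1g_2\|_1\lesssim\frac1R,\qquad
\|g_2^\sharp\|_1+\|(\nabla g_2)^\sharp\|_1\lesssim1 .$$
Since $a\le1/R$, for both kinds \eqref{eqn:var} holds for $e$ with $S=1/H$.

Now $\ip WJ\le\kappa\|W\|_1+CK\int(|J|-\kappa)_+$, so the supremum in the lemma is at most
$$\Phi(\tilde f+e)+CK\int(|J|-\kappa)_+ .$$
We have $\kappa^2/(NH)\gtrsim Na/H\gtrsim\Lambda^A$, so the second term has negligible mean. Since $e$ is
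centered, Taylor's formula with \eqref{eqn:psi} and \eqref{eqn:var} gives
$$\E\Phi(\tilde f+e)-\E\Phi(f)\lesssim\frac{\E\Phi(f)+n}{NH}.$$
It remains to note that $NH=\Lambda^AK$.
\end{proof}

We will also use the contraction principle of Ledoux and Talagrand \cite{LT}, in the form given by Meir
and Zhang \cite{MZ}. If the $\eps_b$ are independent fair signs, then for any real functions $P$ and
$t_b$ on a set $\mathcal U$,
\begin{equation}\label{eqn:contract}
\E\sup_u\Big[P(u)+\sum_b\eps_b|t_b(u)|\Big]\le\E\sup_u\Big[P(u)+\sum_b\eps_bt_b(u)\Big].
\end{equation}
Our sums converge uniformly, so the finite version suffices.

\begin{proof}[Proof of Proposition~\ref{prp:flat}]
Choose $\theta$ to minimize $\Phi(F+\sum\theta_bd_b)$. The expression
$\ip u{F+\sum\theta_bd_b}-\int\psi^*(u)$ is concave in $u$, and is affine and continuous in $\theta$,
which ranges over a compact convex set. By the minimax theorem \cite{Sion} the minimum equals
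$\sup_u[\ip uF-\int\psi^*(u)-\Gamma(u)]$. By Lemma~\ref{lem:gain}, up to a negligible error this is at most
\begin{equation}\label{eqn:dual}
\sup_u\big[P(u)+\ip u{F-f}+\bar\Gamma(u)-\Gamma(u)\big].
\end{equation}

Layer $k$ has variance $s_{k-1}-s_k$ at every time. So the mean of $F$ at the start of the stage is $f$,
up to an error from truncation that is negligible in $L^1$. Each of the three moves changes the
conditional mean of $F$ by $p$ convolved with a sum of noises. Move (1) gives one long noise. Move (2)
gives three long noises, when we sort the blocks by $m$ modulo $3$. Move (3) gives $O(\Lambda^2)$ short
noises, since unit intervals at distance $C\Lambda^2$ use disjoint sets of coefficients. Likewise, after
move (1), the $d_b$ fall into $O(1)$ classes, each consisting of independent terms.

So \eqref{eqn:dual} has the form $\sup[P+\sum_{i=1}^qL_i]$ with $q\lesssim1$, and is at most
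$q^{-1}\sum_i\sup[P+qL_i]$. If $L_i$ comes from a noise, Lemma~\ref{lem:noise} applies. If it comes from a
class of terms of $\bar\Gamma-\Gamma$, then symmetrization and \eqref{eqn:contract} give
$$\E\sup_u[P+qL_i]\le\E\sup_u\Big[P(u)+2q\sum_b\eps_b|\ip u{d_b}|\Big]
 \le\E\sup_u\Big[P(u)+\Big\langle u,2q\sum_b\eps_bd_b\Big\rangle\Big].$$
Given the three moves, the last sum is $p$ convolved with a long noise, and Lemma~\ref{lem:noise} applies
again. Thus the new density $f^+=F+\sum\theta_bd_b$ satisfies
\begin{equation}\label{eqn:rec}
\E\Phi(f^+)\le\E\Phi(f)+\frac{\E\Phi(f)+n}{\Lambda K}.
\end{equation}

We end the stage by restoring \eqref{eqn:inv}. Let $z^+(t)=(x_k(t),y_k(\gamma_{k-1}(t)))$, which is within
distance $1$ of all positions in \eqref{eqn:occ}. A unit lattice square is \textit{crowded\/} if the times
that $z^+$ spends in it have weight above $N\ell^{3/2}$. Let $\mathcal C$ be the set of all such times, and put
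$$w_k(t)=w(t)\exp\big(-(\ell^2-\operatorname{dist}(t,\mathcal C)/B_k)_+\big).$$
By \eqref{eqn:dens} each square had weight $\lesssim N$. Now each has weight at most $N\ell^{3/2}$, and
\eqref{eqn:inv} follows.

The weight we lose is paid for by a drop in $\Phi$. To see this, take a maximal $B_k$-separated set of times
$t_m\in\mathcal C$. The function $w$ is nearly constant within $2\ell^2B_k$ of each $t_m$, so the loss is at
most $C\ell^2B_k\sum w(t_m)$, where $B_k\le\sqrt K$. Let $g$ be the contribution to $f^+$ of the times within
$c/\ell^2$ of some $t_m$. Then $f_k\le f^+-g/2$. A fixed fraction of the mass of $g$ lies within distance $3$
of a crowded square. There $f^+\ge cN\ell^{3/2}$, and so $\psi'(f^+/2)=K$. Hence
$$\Phi(f^+)-\Phi(f_k)\ge\tfrac12\int\psi'(f^+/2)\,g\ge cK\ell^{-2}\sum w(t_m),$$
which exceeds the loss.

We return to the original units. By \eqref{eqn:rec},
$\E V_k\le\E V_{k-1}+(\E V_{k-1}+n)/(\Lambda K)$, so $\E V_{k_*}\le2n/\Lambda$. Sample the last signs, and
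take $w=w_{k_*}$ and $T=\lfloor T_{k_*+1}\rfloor$. Let $z$ be the last curve $z^+$, translated by the additive
constants in the decompositions of $\beta^1$ and $\beta^2$. Since $\int w_0=2n$, Markov's inequality gives (i).
The bound on the weight of squares gives (ii). In both, sums may replace integrals because $w$ and $z$ vary
slowly. The layers beyond $k_*$ and the last level of $\gamma$ move positions by $O(\ell\sqrt T)$, and the
modifications affected a negligible number of integers. This gives (iii).
\end{proof}

\section{Lower bound}

Only $O(\ell)$ scales lie between $\sqrt T$ and the lattice, and we leave these to chance. We use the theorem
of Koml\'os, Major and Tusn\'ady \cite{KMT}: a simple random walk of $O(n)$ steps can be coupled with a Brownian
motion so that, with probability $1-o(1)$, they always differ by $O(\log n)$.

\begin{theorem}\label{thm:lower}
There is a schedule, determined by $X$ and $Y$, for which almost surely
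$R_n\ge n/(\log n)^{3/4+\eps}$ for every $\eps>0$ and all large $n$. In particular
$R_n/(n/\log n)\to\infty$.
\end{theorem}

\begin{proof}
Take $20n$ steps of each walk, indexed by $[-10n,10n]$ and recentered at index $0$. Couple them with Brownian
motions as above, and apply Proposition~\ref{prp:flat}. Then resample both walks, keeping only their values at
multiples of $T$. Their law is unchanged, and given everything else they consist of independent bridges. With
probability $1-o(1)$, every bridge has total displacement at most $T/2$.

Put $j(t)=\lfloor\gamma(t)\rfloor$ and $v(t)=(X_t,Y_{j(t)})$. Call an integer $|t|\le4n$ \textit{typical\/} if
$t$ and $j(t)$ are at distance at least $T/1000$ from $T\Z$, and $|v(t)-z(t)|\le2\Lambda\sqrt T$. The first
requirement excludes at most $n/10$ integers. With probability $1-o(1)$ the second excludes $o(n)$, by (iii). The
integers with $|t|>4n$ weigh less than $n/10$. So by (i), with probability $1-o(1)$ the typical times have weight
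at least $n/2$.

The number of up-steps among $m\le0.999T$ given steps of one of our bridges is hypergeometric, and its largest atom
is $O(m^{-1/2})$. So if $t$ and $t'$ meet the first requirement, the conditional probability that $v(t)=v(t')$ is at
most $C/\min(1+|t-t'|,T)$. For typical times this event also forces $|z(t)-z(t')|\le4\Lambda\sqrt T$. By (ii), the sum
$$\sum_{t,t'\text{ typical}}w(t)w(t')\one_{v(t)=v(t')}$$
has conditional mean $\lesssim n(\log T+N)\lesssim nN$. By the Markov and Cauchy--Schwarz inequalities, with
probability at least $1/2$ there are $\gtrsim n/N$ distinct points $v(t)$. The pairs $(t,j(t))$ lie on a single
north-east path. Since $\eta$ is arbitrary, we have shown the following: for each $\eps>0$ and all large $n$, with
probability at least $1/2$ some schedule from $(0,0)$ to $(20n,20n)$ visits at least $n/(\log n)^{3/4+\eps}$ sites.

Now place squares corner to corner along the diagonal of the $(i,j)$ quadrant, using $\lceil\log m\rceil^2$ squares of
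side $20\cdot2^m$ for $m=2,3,\dots$ in turn. Cross each square by the first path, in lexicographic order, that visits
the most sites. The squares are independent. By Borel--Cantelli, for each $\eps$ and all large $m$, some square of the
$m$th size yields $2^m/m^{3/4+\eps}$ sites. All squares of the first $m+1$ sizes are crossed by time
$O(2^m\log^2m)$, and the theorem follows.
\end{proof}

We do not know whether the factor $(\log n)^{o(1)}$ can be replaced by a constant. Our schedule uses the future of both
walks, and we also do not know whether foreseeing just one of them, as in \cite{AHR}, is enough to reach the exponent
$3/4$.

\end{document}
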